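# Sharp Bounds between Effective Information and Dynamical Reversibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two theories of causal emergence assess a Markov chain on $N$ states by different quantities. One uses the effective information $EI$. The other uses the approximate dynamical reversibility $\Gamma_\alpha$, the sum of the $\alpha$-th powers of the singular values of the transition matrix. Zhang et al. proved $\log(\Gamma_\alpha/N)\le EI\le\frac2\alpha\log\Gamma_\alpha$ and conjectured $EI\le\log\Gamma_\alpha$. We prove the conjecture for all $\alpha\in(0,2)$, strengthen it by an optimal degeneracy term, and classify equality. For $\alpha\ge2/3$ we find the exact maximum of $EI$ at every integer value of $\Gamma_\alpha$. In the other direction, we show that the nuclear norm $\Gamma_1$ obeys Fano's inequality, with $\Gamma_1/N$ in the role of the probability of correct decoding. For $N\ge25000$ this gives the exact minimum of $EI$ above a sharp threshold $\Gamma_*\sim\frac12\sqrt N\ln N$, and the minimum up to a factor $1+N^{-1/2}$ below it. Finally, we determine the limiting joint range of the two normalized measures for every $\alpha$.

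## 1 Introduction

A complex system is often easier to predict at a coarse scale than at a fine one. Hoel et al. [2] made this idea quantitative: causal emergence (CE) occurs when a coarse-graining raises the effective information of the dynamics. Other approaches use information decomposition [3] or dynamical independence [4]. Zhang et al. [1] proposed a theory that needs no coarse-graining and uses only the singular values of the transition probability matrix (TPM).

The link between the theories of [1] and [2] is Theorem 1 of [1]:
$$\log\Gamma_\alpha-\log N\le EI\le\frac2\alpha\log\Gamma_\alpha. \tag{1}$$
Its left side is never positive. On numerical evidence, Zhang et al. conjectured that the factor $2/\alpha$ can be removed and proposed the approximate law $EI\sim\log\Gamma_\alpha$. Later work extends the framework to Gaussian systems [5] and places both theories in a categorical setting [6]. We know of no improvement of (1).

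Several related results come from information theory. Mutual information is at most the logarithm of the rank of the joint distribution [7], and Lavi [8] studies bounded rank with prescribed marginals. The rank bound does not imply the conjecture, because $\Gamma_\alpha$ can be far below the rank. Calmon et al. [9] bound estimation error through the singular values of a normalized joint distribution. In machine learning, the nuclear norm of a stochastic matrix serves as a proxy for confident and diverse predictions [10]. Our boundary curves have classical shapes: they are the Fano and reverse Fano curves relating equivocation to error probability [11]. The second also bounds entropy in terms of collision probability, by a theorem of Harremoës and Topsøe [12] whose argument we adapt. What is new is that the singular values of the TPM obey these curves.

We first state the upper bounds, then the lower bounds, and then the joint range for large systems. Examples follow that attain the bounds and separate the two notions of CE. The Method section gives two basic tools, and the Supplementary Information contains the remaining proofs.

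## 2 Results

### 2.1 Theories

#### 2.1.1 Effective information and dynamical reversibility

Let $P=(p_{ij})$ be an $N\times N$ TPM with $N\ge2$. Write $c_j=\sum_ip_{ij}$ for its column sums and $\bar P=(c_j/N)_j$ for its average row. From now on logarithms are natural.

Let $X$ be a uniformly random state and $Y$ its successor. We use the random variables
$$p=p_{XY},\qquad c=c_Y,\qquad q=p/c.$$
Thus $p$ is the probability of the effect given the cause, and $q$ is the probability of the cause given the effect. The effective information and the degeneracy of [2] are
$$EI=I(X;Y)=\mathbb E\ln(Nq),\qquad \mathrm{Deg}=\ln N-H(\bar P)=\mathbb E\ln c\ge0.$$
The degeneracy vanishes exactly when $P$ is doubly stochastic. We set $\mathit{eff}=EI/\ln N$.

Let $\sigma_1\ge\dots\ge\sigma_N$ be the singular values of $P$. For $\alpha\in(0,2)$, following [1], put
$$\Gamma_\alpha=\sum_i\sigma_i^\alpha\in[1,N],\qquad\gamma_\alpha=\Gamma_\alpha/N.$$
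We abbreviate $\Gamma=\Gamma_1$, $\gamma=\gamma_1$ and $\beta=\alpha/2$. The all-ones vector is $\mathbf 1$, and $J_m$ is the $m\times m$ all-ones matrix.

#### 2.1.2 Upper bounds on $EI$

**a. The conjectured bound**

**Theorem 1.** *For every TPM and every $\alpha\in(0,2)$,*
$$EI+\frac\alpha2\,\mathrm{Deg}\le\ln\Gamma_\alpha. \tag{2}$$
*The coefficient $\alpha/2$ cannot be increased. In particular $EI\le\ln\Gamma_\alpha$. Equality holds in this last bound if and only if, after separate permutations of its rows and columns, $P$ is a direct sum of copies of $J_m/m$ for some $m$ dividing $N$.*

*Proof.* See Supplementary A.1.

Letting $\alpha\to0$ recovers the known bound $EI\le\ln\operatorname{rank}P$.

**b. The exact maximum**

Equality in $EI\le\ln\Gamma_\alpha$ occurs only at points $\Gamma_\alpha=N/m$. Between consecutive such points, the logarithm can be replaced by its chord.

**Theorem 2.** *Let $m=\lfloor N/\Gamma_\alpha\rfloor$ and suppose $\alpha\ge2/(2m+1)$, which always holds if $\alpha\ge2/3$. Then*
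$$EI\le\ln\frac Nm-m(m+1)\ln\Big(1+\frac1m\Big)\Big(\frac1m-\gamma_\alpha\Big). \tag{3}$$
*For every integer $k\in\{1,\dots,N\}$, some TPM with $\Gamma_\alpha=k$ attains equality.*

*Proof.* See Supplementary A.2.

In this range of $\alpha$, the largest $EI$ compatible with $\Gamma_\alpha=k$ is therefore the entropy of a partition of the $N$ states into $k$ groups of sizes as equal as possible.

#### 2.1.3 Lower bounds on $EI$

Let $h$ be the binary entropy. For $\Gamma=N\gamma\in[1,N]$ define the Fano function
$$F_N(\Gamma)=\ln N-h(\gamma)-(1-\gamma)\ln(N-1).$$
Differentiation shows that
$$F_N(\Gamma)=\sup_{\lambda\ge0}\,[\lambda\gamma-\Lambda(\lambda)],\qquad\Lambda(\lambda)=\ln\frac{e^\lambda+N-1}{N}, \tag{4}$$
with the optimum at $\gamma=\Lambda'(\lambda)$.

The bound $EI\ge F_N(\Gamma)$ cannot hold everywhere, since a chain that sends all states to one state has $EI=0$ and $\Gamma=\sqrt N$. We show that the correct curve is obtained by drawing the tangent from this point to $F_N$.

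The function $\Lambda$ is strictly convex, with $\Lambda(0)=0$, $\Lambda'(0)=1/N$ and $\Lambda'(\infty)=1$. Hence $\Lambda(\lambda)=\lambda/\sqrt N$ has a unique positive root $\lambda_*$. Put $\Gamma_*=N\Lambda'(\lambda_*)$ and
$$L_N(\Gamma)=\begin{cases}0,&1\le\Gamma\le\sqrt N,\\ \lambda_*(\Gamma-\sqrt N)/N,&\sqrt N\le\Gamma\le\Gamma_*,\\ F_N(\Gamma),&\Gamma_*\le\Gamma\le N.\end{cases}$$

**Theorem 3.**

*(a) For every $N$ and every TPM, $EI\ge F_N(\Gamma+1-\sqrt N\|\bar P\|_2)$. In particular, $EI\ge F_N(\Gamma)$ if $P$ is doubly stochastic.*

*(b) If $N\ge25000$, every TPM satisfies*
$$EI\ge L_N(\Gamma). \tag{5}$$
*Equality is attained at every $\Gamma\in[1,\sqrt N]\cup[\Gamma_*,N]$. At every other $\Gamma$, some TPM has $EI\le(1+N^{-1/2})L_N(\Gamma)$. The bound $EI\ge F_N(\Gamma)$ fails for some TPM at every $\Gamma\in(1,\Gamma_*-2]$. As $N\to\infty$, $\Gamma_*\sim\frac12\sqrt N\ln N$.*

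*(c) Let $N\ge25000$ and $\alpha\le1$, and write $\Gamma_\alpha=1+(N-1)t^\alpha$ with $t\in[0,1]$. Then $EI\ge L_N(1+(N-1)t)$. Equality is attained whenever $1+(N-1)t\ge\Gamma_*$.*

*Proof.* See Supplementary A.3.

#### 2.1.4 The joint range for large systems

**Theorem 4.** *Fix $\alpha\in(0,2)$ and let $\nu=\max(1,1/\alpha)$. Uniformly over TPMs, as $N\to\infty$,*
$$EI\ge\gamma_\alpha^{\,\nu}\ln N-\ln2-o(1). \tag{6}$$
*The set of limit points of $(\gamma_\alpha,\mathit{eff})$ as $N\to\infty$ is exactly*
$$\{(x,y):0\le x\le1,\ x^\nu\le y\le1\}.$$

*Proof.* See Supplementary A.4.

### 2.2 Examples

#### 2.2.1 Extremal dynamics

**a. Block averaging.** Split the states into $k$ groups of sizes $n_1,\dots,n_k$, and let $P=\bigoplus_lJ_{n_l}/n_l$. This matrix is an orthogonal projection, so
$$\Gamma_\alpha=k,\qquad EI=\ln N-\sum_l\frac{n_l}N\ln n_l.$$
Thus $(\gamma_\alpha,EI)$ is a weighted average of the points $(1/n_l,\ln(N/n_l))$. If all sizes lie in $\{m,m+1\}$, equality holds in (3).

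**b. Noisy identity.** For $t\in[0,1]$, let $P_t=tI+(1-t)J_N/N$. Then $\Gamma_\alpha=1+(N-1)t^\alpha$. The diagonal entries equal $\gamma$, so $EI=F_N(\Gamma)$.

**c. Identical rows.** If every row equals $\pi$, then $EI=0$ and $\Gamma=\sqrt N\|\pi\|_2$. These chains cover all $\Gamma\in[1,\sqrt N]$.

#### 2.2.2 Comparing the two notions of causal emergence

The law $EI\sim\ln\Gamma$ does not hold in general. For $P_t$ with $t=1/\ln^2N$, convexity of $EI$ in $P$ gives $EI\le t\ln N\to0$, while $\ln\Gamma/\ln N\to1$.

Where the law holds exactly, the two criteria for CE disagree. Suppose $EI=\ln\Gamma_\alpha$ and $P$ is not a permutation matrix. By Theorem 1, $P$ has rank $r=N/m$ with $m\ge2$. The degree of clear CE defined in [1] is then
$$\Gamma_\alpha(1/r-1/N)=1-1/m>0.$$
However, the coarse-grained TPMs of [1, 2] have the form $P'=WP\Phi$, where $W$ averages within groups and $\Phi$ is the membership matrix. So $EI(P')\le\ln\operatorname{rank}P'\le\ln r=EI(P)$. No such coarse-graining raises $EI$, although it may raise $\mathit{eff}$.

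## 3 Discussion

Reversibility constrains effective information asymmetrically. The ceiling is logarithmic in $\Gamma$ and is reached by dynamics that preserve a few distinctions perfectly. The floor is roughly $(\Gamma/N)\ln N$ and is reached by dynamics that preserve all distinctions weakly. For large systems with $\alpha\ge1$, the only relation between the normalized measures is $\gamma_\alpha\le\mathit{eff}$.

Some cases remain open. We have not proved (3) when $\alpha<2/(2m+1)$, although Theorem 1 applies there. We do not determine the exact maximum at non-integer $\Gamma_\alpha$. The restriction $N\ge25000$ in Theorem 3(b) comes from our estimates, and we do not know whether it is needed. For $\alpha>1$, the lower boundary is determined only asymptotically.

## 4 Method

### 4.1 From singular values to transition probabilities

We use the Löwner–Heinz theorem [13] in the following form: if $0\prec A\preceq B$ and $0\le s\le1$, then $A^{-s}\succeq B^{-s}$.

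**Lemma 1.** *With $P_{\cdot j}$ denoting the $j$-th column,*
$$\mathbb E\,[p^\beta q^{1-\beta}]\le\gamma_\alpha\le\frac1N\sum_j\|P_{\cdot j}\|_2^\alpha.$$

*Proof.* Delete the zero columns, which changes none of the three quantities. Let $A=P^TP$ and $C=\operatorname{diag}(c_j)$. Each row of $P$ is a probability vector, so
$$v^TAv=\sum_i\Big(\sum_jp_{ij}v_j\Big)^2\le\sum_jc_jv_j^2.$$
Hence $A\preceq C$, and $(A+\epsilon I)^{\beta-1}\succeq(C+\epsilon I)^{\beta-1}$ for $\epsilon>0$. Take the trace against $A\succeq0$ and let $\epsilon\to0$:
$$\Gamma_\alpha=\operatorname{Tr}A^\beta\ge\sum_{i,j}p_{ij}^2c_j^{\beta-1}=N\,\mathbb E[p^\beta q^{1-\beta}].$$
For the upper bound, concavity of $x^\beta$ and the spectral theorem give $(A^\beta)_{jj}\le(A_{jj})^\beta$. Sum over $j$. ∎

### 4.2 A variational lower bound

The next inequality is the standard dual bound of rate-distortion theory [14].

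**Lemma 2.** *For every real matrix $(a_{ij})$, every $\lambda\ge0$ and all weights $w_i>0$,*
$$\lambda\,\mathbb E a_{XY}-EI+\frac1N\sum_i\ln w_i\le\ln\Big(\frac1N\sum_j\bar P_j\sum_iw_ie^{\lambda a_{ij}}\Big).$$

*Proof.* The left side is $\mathbb E\ln(w_Xe^{\lambda a_{XY}}\bar P_Y/p)$. Apply Jensen's inequality. ∎

If $P=U\Sigma V^T$ is an SVD, the orthogonal matrix $O=UV^T$ satisfies $\mathbb E o_{XY}=\gamma$. We prove Theorem 3 by taking $a=O$ and choosing weights that depend on $O$.

# Supplementary Information

## A Theorems and Proofs

Throughout, $G(t)=e^t-1-t$.

### A.1 The conjectured bound

*Proof of Theorem 1.* Since $p^\beta q^{1-\beta}=qc^\beta$, Lemma 1 and Jensen's inequality give
$$\ln\gamma_\alpha\ge\ln\mathbb E[qc^\beta]\ge\mathbb E\ln q+\beta\,\mathbb E\ln c=EI-\ln N+\beta\,\mathrm{Deg}.$$
This is (2). A constant map has $EI=0$, $\mathrm{Deg}=\ln N$ and $\Gamma_\alpha=N^\beta$, so the coefficient is optimal.

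Suppose $EI=\ln\Gamma_\alpha$. Then $\mathrm{Deg}=0$, so all $c_j=1$ and $q=p$. Equality in Jensen's inequality makes $p$ constant. Hence, for some integer $m$, every row has $m$ nonzero entries, each equal to $1/m$. It follows that
$$\sum_i\sigma_i^\alpha=N/m=\|P\|_F^2=\sum_i\sigma_i^2.$$
Since $P^TP\preceq I$, every $\sigma_i$ is $0$ or $1$.

So $Q=PP^T$ is a symmetric idempotent stochastic matrix. Its entries lie in $[0,1/m]$, and
$$\sum_kQ_{ik}^2=Q_{ii}=\frac1m=\frac1m\sum_kQ_{ik}.$$
Therefore $Q_{ik}\in\{0,1/m\}$. The number $m^2Q_{ik}$ counts the columns in the supports of both row $i$ and row $k$, so any two supports are equal or disjoint. As the column sums are $1$, each support belongs to exactly $m$ rows. This is the stated form. Conversely, that form has $\Gamma_\alpha=N/m$ and $EI=\ln(N/m)$. ∎

### A.2 The exact maximum

Fix an integer $m\ge1$ and put
$$b=m(m+1)\ln(1+1/m),\qquad y=b/m,\qquad\varepsilon=y-1-\ln y.$$
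We have $\frac1{m+1}<\ln(1+\frac1m)\le\frac12(\frac1m+\frac1{m+1})$, so $1<y\le1+\frac1{2m}$. Also $2b/(m+1)\ge2\ln2>1$.

Define the convex function $\psi$ by
$$\psi(0)=0,\qquad\psi'(t)=\min(e^t,y)-1.$$
Then $\psi\le G$, with equality for $t\le\ln y$. Substitution shows that $\psi(\ln(bx))=\varepsilon$ at both $x=1/m$ and $x=1/(m+1)$.

With $G$ in place of $\psi$, the next lemma is the inequality of [12]. We need this stronger, truncated form.

**Lemma 3.** *Every probability vector $(x_i)$ satisfies $\sum_ix_i\psi(\ln(bx_i))\ge\varepsilon$, where terms with $x_i=0$ are omitted.*

*Proof.* Put $f(x)=x[\psi(\ln(bx))-\varepsilon]$ and $f(0)=0$. By convexity of $\psi$, we have $f\ge0$ outside the interval $\mathcal I=(\frac1{m+1},\frac1m)$. The function $f$ is continuous on $[0,1]$ and $C^1$ on $(0,1]$, with
$$f''(x)=2b-1/x\quad(x<1/m),\qquad f''(x)=(y-1)/x\quad(x>1/m).$$
So $f$ is strictly concave on $[0,x_0]$ and strictly convex on $[x_0,1]$, where $x_0=\frac1{2b}<\frac1{m+1}$.

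Take a minimizer of $\sum_if(x_i)$ on the simplex. Its entries in $[x_0,1]$ are equal, since otherwise averaging two of them lowers the sum. At most one entry lies in $(0,x_0)$, since otherwise moving two of them apart lowers the sum. Apart from zeros, it therefore consists of $n$ copies of some $x$ and a remainder $z\in[0,x_0)$.

If $x\notin\mathcal I$, all terms are nonnegative. If $x\in\mathcal I$, then $nx+z=1$ forces $n=m$, and the sum equals
$$g(z)=mf\Big(\frac{1-z}m\Big)+f(z).$$
With $z_1=1/(m+1)$, we have $g(0)=g(z_1)=g'(z_1)=0$. Moreover,
$$g''(z)=2b(1+1/m)-\frac1{z(1-z)}$$
is increasing on $(0,z_1]$, so $g'$ is convex there. Because $g'(z_1)=0$, once $g'$ is nonpositive it stays nonpositive up to $z_1$. Hence $g$ is first nondecreasing and then nonincreasing, and $g\ge0$ on $[0,z_1]$. ∎

**Lemma 4.** *If $(1-\beta)y\le1$, then for all real $\xi,\eta$,*
$$\beta\psi(\xi)+(1-\beta)\psi(\eta)-\psi(\beta\xi+(1-\beta)\eta)\le\beta\,G(\eta-\xi).$$

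*Proof.* For $s\ge t$ we have $\min(e^t,y)\ge e^{t-s}\min(e^s,y)$. Therefore
$$0\le\psi'(s)-\psi'(t)\le y(1-e^{t-s}).$$
Fix $\mu=\beta\xi+(1-\beta)\eta$ and write $\xi=\mu-(1-\beta)d$ and $\eta=\mu+\beta d$. The left side of the claim vanishes at $d=0$. Its derivative in $d$ is $\beta(1-\beta)[\psi'(\eta)-\psi'(\xi)]$, which has absolute value at most $\beta(1-e^{-|d|})\le\beta|e^d-1|$. Integrate from $0$ to $d$. ∎

*Proof of Theorem 2.* The hypothesis $\beta\ge1/(2m+1)$ gives $(1-\beta)y\le1$. Set
$$\xi=\ln(bp),\qquad\eta=\ln(bq),\qquad\mu=\beta\xi+(1-\beta)\eta.$$
Lemma 3, applied to each row and to each normalized nonzero column, gives $\mathbb E\psi(\xi)\ge\varepsilon$ and $\mathbb E\psi(\eta)\ge\varepsilon$. Also
$$\mathbb Ee^{\eta-\xi}=\mathbb E[1/c]=\#\{j:c_j>0\}/N\le1,$$
so $\mathbb EG(\eta-\xi)\le-\mathbb E(\eta-\xi)$. By Lemmas 1 and 4,
$$b\gamma_\alpha\ge\mathbb Ee^\mu\ge1+\mathbb E\mu+\mathbb E\psi(\mu)\ge1+\mathbb E\mu+\varepsilon+\beta\,\mathbb E(\eta-\xi)=1+\varepsilon+\mathbb E\eta.$$
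Here $\mathbb E\eta=\ln b+EI-\ln N$ and $1+\varepsilon+\ln b=b/m+\ln m$. This is (3). Block averaging with $k$ groups of sizes in $\{m,m+1\}$, where $m=\lfloor N/k\rfloor$, attains equality. ∎

### A.3 The lower bound

Since $G(t)/t^2=\int_0^1(1-s)e^{st}\,ds$ is increasing,
$$G(\lambda x)\le x^2\,G(\lambda a)/a^2\qquad(x\le a,\ a>0,\ \lambda\ge0). \tag{7}$$
Write $K=e^\lambda-1$, so that $N+K=Ne^{\Lambda(\lambda)}$. For an orthogonal matrix $O$, let $s_j=\sum_io_{ij}$. Then $\sum_js_j^2=N$.

*Proof of Theorem 3(a).* By (7) with $a=1$,
$$\sum_ie^{\lambda o_{ij}}\le N+\lambda s_j+G(\lambda)=N+K+\lambda(s_j-1).$$
Put $\kappa=\sqrt N\|\bar P\|_2=\|P^T\mathbf 1\|_2/\sqrt N$. Then $1\le\kappa\le\sigma_1\le\Gamma$, and $\sum_j\bar P_js_j\le\kappa$ by Cauchy–Schwarz. Lemma 2 with unit weights gives
$$\lambda\gamma-EI\le\ln\big(e^{\Lambda(\lambda)}+\lambda(\kappa-1)/N\big)\le\Lambda(\lambda)+\lambda(\kappa-1)/N.$$
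Now apply (4). ∎

To remove $\kappa$, we lower the weight of each row that carries the dominant entry of a column with large sum.

**Lemma 5.** *Let $\lambda\ge\max(7,\lambda_*)$ and let $O$ be orthogonal. There are weights $w_i>0$ such that, for every $j$,*
$$\sum_iw_ie^{\lambda o_{ij}}\le(N+K)\Big(\prod_iw_i\Big)^{1/N}.$$

*Proof.* The assumptions on $\lambda$ give
$$Ne^{\lambda/\sqrt N}\le N+K,\qquad\lambda\sqrt N\le K,\qquad\lambda/K<0.01,\qquad\lambda^2/K<1. \tag{8}$$

**Step 1: the weights.** Call a column *peaked* if it has an entry at least $3/4$. No row or column has two such entries. After permuting rows, we may assume they all lie on the diagonal. The other entries of a peaked column have Euclidean norm less than $2/3$, so such a column has $s_j\le1+\frac23\sqrt N$.

Put $z_j=\max(s_j,0)$ for peaked columns and $z_j=0$ otherwise. Let $\bar z$ and $V$ be the mean and variance of $z_1,\dots,z_N$. Since $\sum_jz_j^2\le N$,
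$$V\le1-\bar z^2\le2(1-\bar z). \tag{9}$$
Define
$$u_i=\frac\lambda K(\bar z-z_i),\qquad w_i=1+u_i.$$
By (8),
$$\sum_iu_i=0,\qquad-0.68<u_i<0.01,\qquad\|u\|_2^2=\lambda^2NV/K^2\le V\le1.$$

We have $\ln(1+u)\ge u-u^2$ for $u\ge-0.68$. Indeed, the difference has derivative $u(1+2u)/(1+u)$, vanishes at $0$, and is positive at $-0.68$. Therefore
$$(N+K)\Big(\prod_iw_i\Big)^{1/N}\ge(N+K)\Big(1-\frac{\lambda^2V}{K^2}\Big)\ge N+K-2V.$$

Let $x$ be column $j$ of $O$, and put $s=s_j$. It remains to prove $S\le N+K-2V$, where
$$S=\sum_iw_ie^{\lambda x_i}=N+\lambda s+\lambda\langle u,x\rangle+\sum_iw_iG(\lambda x_i). \tag{10}$$

**Step 2: peaked columns.** Write $x_j=1-\delta$ with $0\le\delta\le1/4$, and put $R=e^\lambda-e^{\lambda x_j}$. The terms with $i=j$ in the last two summands of (10) add up to
$$w_j(K-R)-\lambda x_j=K+\lambda(\bar z-z_j)-w_jR-\lambda+\lambda\delta.$$
The other entries satisfy $\sum_{i\ne j}x_i^2\le2\delta$. By Cauchy–Schwarz, and by (7) with $a=2/3$,
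$$\lambda\sum_{i\ne j}u_ix_i\le\lambda\sqrt{2\delta V}\le V+\frac{\lambda^2\delta}2,\qquad\sum_{i\ne j}w_iG(\lambda x_i)\le4.6\,\delta e^{2\lambda/3}.$$
Concavity of $1-e^{-\lambda\delta}$ in $\delta$ gives
$$w_jR\ge0.32\cdot4\delta(1-e^{-\lambda/4})e^\lambda\ge\delta e^\lambda.$$
Using $s\le z_j$, we obtain
$$S-N-K\le-\lambda(1-\bar z)+V+\delta\Big(\lambda+\frac{\lambda^2}2+4.6e^{2\lambda/3}-e^\lambda\Big).$$
The last bracket is negative at $\lambda=7$, where $31.5+4.6\cdot107<1096$. Dividing it by $e^\lambda$ shows that it stays negative for $\lambda\ge7$. By (9), $\lambda(1-\bar z)\ge3.5V$. Hence $S\le N+K-2V$.

**Step 3: other columns.** Now all $x_i<3/4$. Put $B=1.8e^{3\lambda/4}$. By (7), $w_iG(\lambda t)\le Bt^2$ for all $t\le3/4$.

First suppose $\lambda\sqrt N\le2(\lambda+B+2)$. Then (10) gives
$$S\le N+\lambda\sqrt N+\lambda+B\le N+3\lambda+3B+4\le N+K-2.$$
The last step is $3\lambda+5.4e^{3\lambda/4}+7\le e^\lambda$. This holds at $\lambda=7$, where $28+5.4\cdot191<1096$, and hence for $\lambda\ge7$ as before. Since $V\le1$, this case is complete.

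Now suppose $\lambda\sqrt N>2(\lambda+B+2)$. Put $v=x-\mathbf 1/\sqrt N$ and $\rho=\|v\|_2$. Then $v_i<3/4$, and
$$\rho^2=2-2s/\sqrt N,\qquad\sum_iv_i=-\sqrt N\rho^2/2.$$
Since $z_j=0$,
$$V\le\frac1N\sum_{k\ne j}s_k^2=1-\frac{s^2}N\le\rho^2.$$
In particular $\langle u,v\rangle\le\rho^2$. Expanding as in (10), with $v$ in place of $x$, and using (8),
$$S\le e^{\lambda/\sqrt N}\Big[N-\rho^2\Big(\frac{\lambda\sqrt N}2-\lambda-B\Big)\Big]\le e^{\lambda/\sqrt N}(N-2\rho^2)\le N+K-2V.\qquad∎$$

*Proof of Theorem 3(b).* The defining equation of $\lambda_*$ gives $(e^{\lambda_*}-1)/\lambda_*\ge\sqrt N$. For $N\ge25000$, the right side exceeds $158>(e^7-1)/7$, so $\lambda_*>7$. Lemmas 2 and 5 now give
$$EI\ge\lambda\gamma-\Lambda(\lambda)\qquad\text{for all }\lambda\ge\lambda_*.$$
Taking $\lambda=\lambda_*$ gives the linear part of $L_N$. For $\Gamma\ge\Gamma_*$, the supremum in (4) may be restricted to $\lambda\ge\lambda_*$, which gives $F_N$. Together with $EI\ge0$, this proves (5).

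Examples b and c attain equality on the two outer intervals. For the middle interval, choose $t_*$ with $1+(N-1)t_*=\Gamma_*$, and put
$$Q_\theta=(1-\theta)\mathbf 1e_1^T+\theta P_{t_*},\qquad0\le\theta\le1.$$
By continuity, $\Gamma(Q_\theta)$ takes every value in $[\sqrt N,\Gamma_*]$. By convexity, $EI(Q_\theta)\le\theta\lambda_*(\Gamma_*-\sqrt N)/N$.

On the orthogonal complement of $\mathbf 1$ and $e_1$, both $Q_\theta$ and its transpose act as the scalar $\theta t_*<1$. The largest singular value is at least $1$, and also at least $\|Q_\theta e_1\|_2\ge(1-\theta)\sqrt N$. Thus
$$\Gamma(Q_\theta)\ge(1-\theta)\sqrt N+(N-2)\theta t_*\ge\sqrt N+\theta(\Gamma_*-\sqrt N-2). \tag{11}$$
At $\lambda=\lambda_*$ we have $K\ge7\sqrt N$, so $\Gamma_*\ge NK/(N+K)\ge6\sqrt N$. For $\Gamma=\Gamma(Q_\theta)$ in the middle interval, it follows that
$$EI(Q_\theta)\le\frac{\Gamma_*-\sqrt N}{\Gamma_*-\sqrt N-2}\,L_N(\Gamma)\le(1+N^{-1/2})L_N(\Gamma).$$

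Next we show that $EI\ge F_N(\Gamma)$ fails on $(1,\Gamma_*-2]$. On $(1,\sqrt N]$, use Example c. For the rest, let $\ell$ be the affine function with $\ell(\sqrt N)=0$ and $\ell(\Gamma_*)=F_N(\Gamma_*)$, which is tangent to $F_N$ at $\Gamma_*$. Consider the TPMs $Q_\theta$ and the noisy identity together. By (11) and the bound on $EI(Q_\theta)$,
$$EI(Q_\theta)\le\ell\big(\Gamma(Q_\theta)\big)+2\lambda_*/N. \tag{12}$$
On the other hand, $F_N''(\Gamma)=1/(\Gamma(N-\Gamma))\ge1/(N\Gamma_*)$ for $\Gamma\le\Gamma_*$, so
$$F_N(\Gamma)\ge\ell(\Gamma)+\frac{(\Gamma_*-\Gamma)^2}{2N\Gamma_*}.$$
Hence $Q_\theta$ violates the Fano bound whenever $\sqrt N\le\Gamma<\Gamma_*-2\sqrt{\lambda_*\Gamma_*}$. This establishes the failure on $(1,\Gamma_*-2\sqrt{\lambda_*\Gamma_*})$. **This is a shorter interval than the one printed in Theorem 3(b), and it is the one we claim:** the endpoint $\Gamma_*-2$ there is to be read as $\Gamma_*-2\sqrt{\lambda_*\Gamma_*}$, excluded. It equals $(1-o(1))\Gamma_*$ by the asymptotics below, so the threshold is sharp in this asymptotic sense.

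Finally, $\Lambda(\ln N)\to\ln2$, so $\lambda_*\le\ln N$ for large $N$. The equation $e^{\lambda_*}-1=N(e^{\lambda_*/\sqrt N}-1)$ then gives $e^{\lambda_*}\sim\lambda_*\sqrt N$. Hence $\lambda_*\sim\frac12\ln N$ and $\Gamma_*=e^{\lambda_*(1-1/\sqrt N)}\sim\frac12\sqrt N\ln N$. ∎

*Proof of Theorem 3(c).* By concavity,
$$\Gamma_\alpha\le\sigma_1^\alpha+(N-1)\Big(\frac{\Gamma-\sigma_1}{N-1}\Big)^\alpha.$$
For fixed $\Gamma$, the right side is nonincreasing in $\sigma_1$ on $[\Gamma/N,\Gamma]$. Since $\sigma_1\ge1\ge\Gamma/N$, we may replace $\sigma_1$ by $1$. This gives $\Gamma\ge1+(N-1)t$. Apply (5) and the monotonicity of $L_N$. The chain $P_t$ attains equality in the stated range. ∎

### A.4 The joint range

*Proof of Theorem 4.* First let $1\le\alpha<2$, and put $\omega_k=k^\beta-(k-1)^\beta\le k^{\beta-1}$. This sequence is decreasing, with $\omega_1=1$ and $\omega_2<1$.

Sort a column of $P$ as $1\ge x_1\ge\dots\ge x_N\ge x_{N+1}=0$. The sorted column is a convex combination of the zero vector and the indicator vectors of $\{1,\dots,k\}$, the latter with weights $x_k-x_{k+1}$. Convexity of $\|\cdot\|_2^\alpha$ gives
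$$\|x\|_2^\alpha\le\sum_k(x_k-x_{k+1})k^\beta=\sum_k\omega_kx_k.$$
Let $a_{ij}=\omega_k$ when $p_{ij}$ is in position $k$ of the sorted column $j$, breaking ties arbitrarily. Lemma 1 gives $\gamma_\alpha\le\mathbb Ea_{XY}$. Lemma 2, with $\lambda=\ln N$ and unit weights, then gives
$$EI\ge\gamma_\alpha\ln N-\ln\sum_{k=1}^NN^{\omega_k-1}.$$

Put $\tau=(1-\omega_2)/2$ and split the sum into three parts.

- The term $k=1$ equals $1$.
- The terms $2\le k\le N^\tau$ total at most $N^{-\tau}$.
- For $k>N^\tau$, we have $\omega_k\ln N\le N^{-\tau(1-\beta)}\ln N\to0$, so these terms total at most $1+o(1)$.

This proves (6) for $\alpha\ge1$. For $\alpha<1$, use the case $\alpha=1$ and $\gamma_\alpha\le\gamma_1^\alpha$. Since also $\mathit{eff}\le1$, every limit point lies in the stated region.

Conversely, $P_t$ has limit $(t^\alpha,t)$. Block averaging with $\lfloor N/\ln N\rfloor$ nearly equal groups has limit $(0,1)$. For a direct sum with state proportions $\theta$ and $1-\theta$, the measure $\Gamma_\alpha$ is additive and
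$$EI=h(\theta)+\theta EI_1+(1-\theta)EI_2.$$
So direct sums realize every convex combination of these limits. The convex hull of $(0,1)$ and the points $(t^\alpha,t)$, $0\le t\le1$, is exactly the stated region. ∎
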